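\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Brane tilings for segmented strings in AdS$_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Closed segmented strings in AdS$_3$ are known to evolve by mutations of a brane tiling. We extend this description to AdS$_d$ for all $d\ge3$. A string with $n$ segments is encoded, up to isometries, by the weights of a tiling with $2nd$ faces. One time step consists of $n(2d-1)$ urban renewals, the face variables obey a Y-system, and the Kasteleyn determinant gives the spectral curve. We also find a complete set of algebraic constraints on the weights. The construction requires certain determinants to be non-zero. We prove that this holds for almost every string if $n\ge\max(d+1,2d-4)$, which accounts for every even $n\ge4$ in AdS$_4$, AdS$_5$ and AdS$_6$.
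\end{abstract}

\tableofcontents

\section{Introduction}

Segmented strings are exact solutions of the Nambu--Goto equations in anti-de Sitter (AdS) space with finitely many degrees of freedom \cite{broken,CGST}. Their worldsheets are glued from AdS$_2$ patches along the null worldlines of kinks. The points where kinks collide obey a rational recursion, which has the same form in every dimension \cite{Gubser}.

Much more is known in AdS$_3$. There the recursion reduces to a Toda-type equation \cite{angle}, which is the leapfrog map of \cite{GSTV}, and the spectral curve has been computed \cite{curve}. Vegh \cite{Vegh} identified the time evolution with mutations of the $Y^{n,0}$ brane tiling. He obtained a Y-system and some of the constraints that close the string.

That construction relies on the spinor decomposition of null vectors in $\RR^{2,2}$. Whether a tiling exists in higher dimensions was posed as a question in \cite{Vegh}, and to our knowledge it has remained open, even for AdS$_5$. Later work has studied the holographic meaning of string patches in higher dimensions \cite{BL} and a non-commutative leapfrog map \cite{WL}, without giving a tiling for the string.

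In this paper we construct such a tiling, called $\Gamma_{n,d}$, for every $d\ge3$ and every even $n\ge4$. We call a string \emph{regular} if the determinants in (\ref{regular}) below are non-zero, and we prove the following.
\begin{enumerate}
\item A regular closed string with $n$ segments in AdS$_d$ defines non-zero complex weights on $\Gamma_{n,d}$. The Kasteleyn determinant gives the spectral curve of the sigma model.
\item One time step is a fixed sequence of $n(2d-1)$ urban renewals. The variables of the mutated faces obey the Y-system (\ref{Ysystem}).
\item The weights determine the string up to an isometry. They satisfy two constraints, (\ref{C1}) and (\ref{C2}). Conversely, any non-zero weights satisfying these constraints give the Lax matrices of a complex null polygon that closes up to the antipodal map.
\item If $n\ge\max(d+1,2d-4)$, then almost every closed string is regular.
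\end{enumerate}
A string with $n\le d$ segments lies in an AdS$_{n-1}$ subspace, where the results can be applied with $d$ replaced by $n-1$. Hence the last statement accounts for all even $n\ge4$ when $d\le6$.

The key observation is that, in a suitable gauge, the Lax matrix of a null edge differs from the identity by a matrix of rank one. Each edge therefore singles out a line and a hyperplane, and these can be completed to flags consistently over the whole worldsheet. We combine this with three known ideas: the dictionary between tilings and products of elementary matrices \cite{FM,Izo}, the use of two chains of flags to produce cluster coordinates \cite{SW}, and time evolution by refactorization \cite{HKKR}.

Section 2 derives the Lax matrices. Section 3 recalls the tiling technology and defines $\Gamma_{n,d}$. Section 4 proves statements 1 and 2, and section 5 illustrates them in AdS$_5$. Section 6 proves statement 3. We close with a discussion, followed by an appendix which proves statement 4.

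\section{Segmented strings in AdS$_d$}

We realize AdS$_d$ as the quadric $X\cdot X=-1$ in $\RR^{2,d-1}$ and set
\[
N=d+1,\qquad m=n/2 .
\]
Transposes and orthogonal complements refer to the ambient metric, extended bilinearly to $\CC^N$. Thus $uv^T$ is the map $z\mapsto u\,(v\cdot z)$. Angle brackets denote linear spans.

\subsection{Edges and midpoints}

Kinks collide at points $V_{ij}$, where $(i,j)\in\ZZ^2$. The edges of this lattice and their midpoints are
\begin{align*}
p&=V_{i+1,j}-V_{ij}, & A&=\tfrac12(V_{i+1,j}+V_{ij}),\\
q&=V_{i,j+1}-V_{ij}, & B&=\tfrac12(V_{i,j+1}+V_{ij}).
\end{align*}
Each edge vector is future-directed and null, and it is orthogonal to its endpoints and to its midpoint. For the patch whose earliest corner is $V_{ij}$, define
\be\label{scalars}
\lambda=p\cdot q,\qquad \mu=A\cdot B=\frac\lambda4-1,\qquad \gamma=\frac1{1-\lambda/2}.
\ee
Note that $1+\lambda\mu=\gamma^{-2}$. The equation of motion is \cite{Gubser}\footnote{In discrete geometry this is a Moutard net in a quadric \cite{BS}, here with null edges.}
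\be\label{eom}
V_{i+1,j+1}=\gamma\,(V_{i+1,j}+V_{i,j+1})-V_{ij}.
\ee
Let primes denote the opposite edges of the patch. Substituting (\ref{eom}) gives
\be\label{patch}
\begin{aligned}
p'&=\gamma(p+\lambda B), &\qquad A'&=\gamma(A-\mu q),\\
q'&=\gamma(q+\lambda A), & B'&=\gamma(B-\mu p),
\end{aligned}
\ee
and therefore also
\be\label{patchinv}
p=\gamma(p'-\lambda B'),\qquad B=\gamma(B'+\mu p').
\ee

At a vertex we write $p_-,q_-$ for the incoming edges and $p_+,q_+$ for the outgoing ones. We assume that no patch is degenerate and that both kinks are deflected in every collision:
\be\label{nondeg}
\lambda<0,\qquad p_-\cdot p_+\ne0,\qquad q_-\cdot q_+\ne0 .
\ee
A closed string with $n$ segments satisfies $V_{i+m,j-m}=V_{ij}$. Its initial data form a closed null zigzag with $n$ edges, which runs alternately backward along a $q$-edge and forward along a $p$-edge.

\subsection{Lax matrices}

To the two kinds of edges we assign the matrices
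\be\label{lax}
U_p(w)=1+(w-1)\,pA^T,\qquad \bar U_q(w)=1-(w^{-1}-1)\,Bq^T ,
\ee
where $w$ is the spectral parameter. Both $pA^T$ and $Bq^T$ have rank one and square to zero. The exchange $p\leftrightarrow q$, $A\leftrightarrow B$ amounts to taking the inverse transpose and inverting $w$.

This connection is flat. Put $t=w-1$ and $\bar t=w^{-1}-1$, so that $t\bar t=-t-\bar t$. Since $q'\cdot p=\gamma\lambda$ and $A'\cdot B=\gamma\mu$, we have
\begin{align*}
\bar U_{q'}U_p&=1+t\,(p+\gamma\lambda B')A^T-\bar t\,B'(q'-\gamma\lambda A)^T,\\
U_{p'}\bar U_q&=1+t\,p'(A'+\gamma\mu q)^T-\bar t\,(B-\gamma\mu p')q^T .
\end{align*}
By (\ref{patch}) and (\ref{patchinv}), both expressions equal $1+\gamma t\,p'A^T-\gamma\bar t\,B'q^T$.

\subsection{The spectral curve}

Let $\Omega(w)$ be the ordered product of the matrices $\bar U_q^{-1}$ and $U_p$ around the zigzag. By flatness, the curve
\be\label{spec}
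\det\big(y-\Omega(w)\big)=0
\ee
does not depend on time.

It is the usual spectral curve of the sigma model. The standard linear problem \cite{Pohl} is
\[
d\Psi=\big[(1-x)\,j_+d\sigma^++(1-x^{-1})\,j_-d\sigma^-\big]\Psi,\qquad j=X\,dX^T-dX\,X^T .
\]
Along the edge from $V$ to $V'=V+p$ it integrates to $e^{(1-x)J}$, where $J=Vp^T-pV^T$ satisfies $J^2=pp^T$ and $J^3=0$. Define
\be\label{Ddef}
D_V(x)=1+(1-x)VV^T .
\ee
This matrix multiplies $V$ by $x$ and fixes $V^\perp$. Such factors are familiar from the theory of harmonic maps \cite{Uhl}. We then have
\be
U_p(x^2)=D_{V'}(x)^{-1}\,e^{(1-x)J}\,D_V(x).
\ee
Indeed, both sides fix $\spn{V,p}^\perp$ and send $V$ to $V+(1-x^2)p$. Both also send a vector $z\perp V$ with $z\cdot p=1$ to $z+\frac12(x^2-1)p$. The identity for $q$-edges follows by taking the inverse transpose and inverting $x$. Hence $\Omega(x^2)$ is conjugate to the monodromy of the sigma model.

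\section{Cluster integrable systems}

A brane tiling is a bipartite graph on a torus \cite{FHKVW}. Its loop variables are its edge weights modulo gauge transformations. The first two subsections below contain known material \cite{Post,FM,Izo}, which we derive in the form needed later.

\subsection{Brane tilings from words}

Take matrix indices modulo $N$ and let $k\in\{0,\dots,d\}$. A matrix has \emph{type $k$} if it is an invertible diagonal matrix plus one non-zero entry in position $(k+1,k)$. It has \emph{type $\bar k$} if the extra entry is in position $(k,k+1)$. The extra entry carries a factor $w$ for type $0$ and a factor $w^{-1}$ for type $\bar0$. All other entries are independent of $w$. Inversion preserves the type.

Given a cyclic word in these letters, and matrices $M_1,\dots,M_\ell$ of the corresponding types, consider the linear system
\be\label{system}
\psi_s-M_s\psi_{s-1}=0\quad(s=1,\dots,\ell),\qquad \psi_\ell=y\,\psi_0 .
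\ee
Let $K(w,y)$ be its matrix. Draw a black vertex for each scalar unknown, a white vertex for each scalar equation, and an edge for each non-zero entry of $K$.

The resulting graph lives on a torus. It has $N$ horizontal wires directed to the right, with wire $k+1$ above wire $k$. A letter $k$ gives a rung directed up from wire $k$ to wire $k+1$, and a letter $\bar k$ gives a rung directed down between the same wires. Every rung starts on a black vertex and ends on a white one. Eliminating two-valent vertices gives the tiling, which has one face per letter.

The matrix $K$ is the Kasteleyn matrix of this graph, with the Kasteleyn signs absorbed into the weights. The variable of a face is the product of the entries of the $M_s$ on its boundary, with exponent $+1$ for counterclockwise edges and $-1$ for clockwise ones. Gauge transformations act by $M_s\to H_sM_sH_{s-1}^{-1}$ with constant diagonal $H_s$. Eliminating $\psi_1,\dots,\psi_{\ell-1}$ gives
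\be\label{kast}
\det K=\pm\det(y-M_\ell\cdots M_1),\qquad \ker K\cong\ker(y-M_\ell\cdots M_1).
\ee

\subsection{Urban renewal}\label{sec:urban}

Suppose that the word contains the adjacent letters $\bar l\,k$, and that the product of the two matrices is rewritten in the order $k\,\bar l$.

If $l\ne k$, the product in either order is a diagonal matrix plus two off-diagonal entries. The two rungs either touch different wires or meet a common wire at vertices of the same color. After eliminating two-valent vertices, both orders give the same weighted graph.

If $l=k$, the product contains a $2\times2$ block $g$ on wires $k$ and $k+1$. With $\Delta=\det g$, its two factorizations are, up to gauge,
\[
\begin{pmatrix}1&0\\ \frac{g_{21}}{g_{11}}&1\end{pmatrix}
\begin{pmatrix}g_{11}&0\\0&\frac{\Delta}{g_{11}}\end{pmatrix}
\begin{pmatrix}1&\frac{g_{12}}{g_{11}}\\0&1\end{pmatrix}
=
\begin{pmatrix}1&\frac{g_{12}}{g_{22}}\\0&1\end{pmatrix}
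\begin{pmatrix}\frac{\Delta}{g_{22}}&0\\0&g_{22}\end{pmatrix}
\begin{pmatrix}1&0\\ \frac{g_{21}}{g_{22}}&1\end{pmatrix}.
\]
Before the move, the square face between the two rungs has the variable
\be\label{Ydef}
Y=g_{12}g_{21}/\Delta .
\ee
Afterwards it has the variable $Y^{-1}$. Comparing the weights on the two wires and on the two rungs, we find that the adjacent face variables are multiplied by
\be\label{mutation}
\begin{aligned}
\frac{g_{11}g_{22}}{\Delta}&=1+Y &&\text{(above and below)},\\
\frac{g_{12}g_{21}}{g_{11}g_{22}}&=\frac1{1+Y^{-1}} &&\text{(left and right)}.
\end{aligned}
\ee
This move is urban renewal, and (\ref{mutation}) is the corresponding cluster mutation.

\subsection{The tiling $\Gamma_{n,d}$}\label{sec:tiling}

We define $\Gamma_{n,d}$ by the word
\be\label{word}
\big(\,\bar0\,0\;\;\bar1\,1\;\;\bar2\,2\;\cdots\;\bar d\,d\;\cdots\;\bar2\,2\;\;\bar1\,1\,\big)^m .
\ee
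It has $2nd$ faces.

Let us find its Newton polygon for arbitrary non-zero weights. Write $\Omega=M_\ell\cdots M_1$. The determinant of $\Omega$ does not depend on $w$. Each letter $0$ contributes at most one power of $w$ to a minor, and each letter $\bar0$ at most one power of $w^{-1}$. So all minors of $\Omega^{\pm1}$ have degrees between $-m$ and $m$.

The coefficient of $w^m$ in $\Tr\Omega$ is a sum over closed directed paths that use every rung $0$ and no rung $\bar0$. Between two rungs $0$, such a path must climb the rungs $1,2,\dots,d$ in the first half of the period. It is therefore unique, and the coefficient is non-zero. The same argument applies to $w^{-m}$ and to $\Tr\Omega^{-1}$. Hence the Newton polygon in the exponents of $(w,y)$ is the hexagon with corners
\be\label{hexagon}
(0,0),\qquad(\pm m,1),\qquad(\pm m,d),\qquad(0,d+1).
\ee

The largest pole order of the $k\times k$ minors is the sum of the $k$ largest exponents in the Smith normal form. The same facts thus show that the Smith form of $\Omega$, both at $w=\infty$ and at $w=0$, is
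\be\label{smith}
\mathrm{diag}(w^m,1,\dots,1,w^{-m}).
\ee

The tiling is consistent (minimal, in the language of \cite{GK}). This means that, on the universal cover, no zigzag path closes or meets itself, and no two zigzag paths meet twice in the same order. To check it, let zigzag paths turn left at black vertices and right at white ones. Those running to the right change wires exactly at the unbarred rungs, and those running to the left exactly at the barred rungs. No path turns back, so only pairs running in the same direction need to be considered. In the sequence $0,1,\dots,d,\dots,1,0,\dots$, every rung is used by a path that only climbs or by one that only descends. Such a path crosses any other path of its family at most once, which proves the claim.

By \cite{GK}, the tiling therefore defines a cluster integrable system. Its Hamiltonians correspond to the $d(n-1)$ interior points of (\ref{hexagon}).

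\section{Segmented strings and $\Gamma_{n,d}$ brane tilings}

\subsection{Flags on the worldsheet}\label{sec:flags}

On every $p$-edge we want a complete flag in $\CC^N$ of the form
\be
\spn p=L_1\subset L_2\subset\dots\subset L_d=A^\perp,\qquad \dim L_k=k .
\ee
This is the same as a complete flag in $A^\perp/\spn p$. Neighboring flags are related by two rules.

\emph{Through a vertex.} Let $\Pi=\spn{A_-,A_+}^\perp$. By (\ref{nondeg}) we have $p_\mp\cdot A_\pm=\pm\frac12\,p_-\cdot p_+\ne0$. So $A_\pm^\perp=\Pi\oplus\spn{p_\pm}$, and both quotients $A_\pm^\perp/\spn{p_\pm}$ are identified with $\Pi$. We require the two flags to agree under this identification:
\be\label{rule1}
L_k^\pm=F_{k-1}\oplus\spn{p_\pm},\qquad 0=F_0\subset F_1\subset\dots\subset F_{d-1}=\Pi .
\ee

\emph{Across a patch.} We require
\be\label{rule2}
L_k'=\bar U_q(\infty)L_k=\bar U_{q'}(\infty)L_k .
\ee
By (\ref{patch}), the matrix $\bar U_q(\infty)=1+Bq^T$ maps $\spn p$ to $\spn{p'}$. Its transpose sends $A'$ to $\gamma A$, so it also maps $A^\perp$ to $A'^\perp$. By (\ref{patchinv}), we have $\bar U_{q'}(\infty)p=\gamma p'$ and
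\[
\bar U_{q'}(\infty)z=\bar U_q(\infty)z-\gamma\mu\,(q\cdot z)\,p'\qquad\text{for } z\in A^\perp .
\]
This proves that the two expressions in (\ref{rule2}) agree.

A $q$-edge borders two patches. It follows that its matrix $\bar U_q(\infty)$ carries both lines $\spn{p_\pm}$ and both hyperplanes $A_\pm^\perp$ from one of its endpoints to the other. It therefore carries $\Pi$ to $\Pi$, and the two rules commute. A flag on one $p$-edge thus extends uniquely to all of them.

Transport around the string gives a linear map $h$ of $A^\perp/\spn p$ to itself. The flags are periodic if the initial flag is invariant under $h$. Over $\CC$ such a flag always exists, and we choose one.

Exchanging $p\leftrightarrow q$ and $A\leftrightarrow B$, we also choose periodic flags
\[
\spn q=R_1\subset\dots\subset R_d=B^\perp
\]
on the $q$-edges. These are transported by $1+Ap^T$, so the spaces $R_k^\perp$ are transported by $U_p(0)$.

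\subsection{Edge weights}

At each vertex we pass from $L^-$ to $L^+$ by changing one subspace at a time:
\be\label{chain}
\begin{aligned}
F_{k-1}\oplus\spn{p_-}&\;\to\;F_k && \text{for } k=1,\dots,d-1,\\
\Pi\oplus\spn{p_-}&\;\to\;\Pi\oplus\spn{p_+} && \text{for } k=d,\\
F_k&\;\to\;F_{k-1}\oplus\spn{p_+} && \text{for } k=d-1,\dots,1 .
\end{aligned}
\ee
This gives a chain of $2d$ flags, numbered $r=0,\dots,2d-1$. There is a similar chain from $R^-$ to $R^+$, numbered by $s$.

We now refine the worldsheet lattice. The vertex $V_{ij}$ is replaced by the block of sites
\[
(a,b)=(2di+r,\;2dj+s),\qquad 0\le r,s<2d ,
\]
and each site carries the corresponding pair of flags $L,R$. Let
\be
k(a)=\text{the distance from $a$ to the nearest multiple of $2d$}.
\ee
The link $(a-1,b)\to(a,b)$ has the label $k(a)$, and the link $(a,b-1)\to(a,b)$ has the label $k(b)$. Links with label $0$ join different blocks and carry the matrices (\ref{lax}). All other links carry the identity. This refined connection is flat.

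For two $k$-dimensional subspaces with bases $u_\alpha$ and $v_\beta$, let $T=\det(u_\alpha\cdot v_\beta)$ be their Gram determinant. The string is \emph{regular} if the periodic flags can be chosen so that
\be\label{regular}
T(L_k,R_k)\ne0\qquad\text{for } k=1,\dots,d\text{ at every site}.
\ee
Then $\CC^N=L_k\oplus R_k^\perp$. Each site has a frame $e_1,\dots,e_N$, unique up to rescaling, such that
\be
L_k=\spn{e_1,\dots,e_k},\qquad R_k^\perp=\spn{e_{k+1},\dots,e_N}.
\ee

We claim that in these frames a horizontal link with label $k$ carries a matrix of type $k$, and a vertical link with label $k$ carries a matrix of type $\bar k$.

Let $k\ge1$. Along a horizontal link only $L_k$ changes, so only the line $\spn{e_k}$ changes. It moves inside the fixed plane $\spn{e_k,e_{k+1}}=L_{k+1}\cap R_{k-1}^\perp$, which gives type $k$. Along a vertical link only $\spn{e_{k+1}}$ changes, inside the same plane, which gives type $\bar k$.

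For $k=0$ we write
\be\label{split}
U_p(w)=U_p(0)\,(1+w\,pA^T),\qquad \bar U_q(w)=\bar U_q(\infty)\,(1-w^{-1}Bq^T).
\ee
Both ends of a horizontal link with label $0$ carry the flag $L$ of the same $p$-edge. The matrix $U_p(0)$ preserves this flag and transports the spaces $R_k^\perp$, so it is diagonal in our frames. The matrix $pA^T$ kills $e_1,\dots,e_d$ and sends $e_N$ to a non-zero multiple of $e_1$. Hence $U_p(w)$ has type $0$. In the same way $\bar U_q(\infty)$ is diagonal, while $Bq^T$ kills $e_2,\dots,e_N$ and sends $e_1$ to a non-zero multiple of $e_N$. Hence $\bar U_q(w)$ has type $\bar0$, and the claim is proved.

A closed staircase around the string, with steps $(1,0)$ and $(0,-1)$, therefore gives a weighted tiling. We name each unit square of the refined lattice by its latest corner $(a,b)$. Let $S_\tau$ be the staircase made of the steps
\[
(a-1,b)\to(a-1,b-1)\to(a,b-1),\qquad a+b=2d\tau ,
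\]
where $\tau\in\ZZ$. On this diagonal $k(a)=k(b)$, so the word of $S_\tau$ is exactly (\ref{word}). This defines the weights on $\Gamma_{n,d}$ at time $\tau$.

The staircase $S_\tau$ projects onto a null zigzag of the string. The product of its matrices is thus $\Omega(w)$, written in the frame of the starting site. By (\ref{kast}),
\be
\det K(w,y)=\pm\det\big(y-\Omega(w)\big),
\ee
which is statement 1.

\subsection{Loop variables}

The staircase $S_{\tau+1}$ is the translate of $S_\tau$ by $(2d,0)$, and it projects onto the next zigzag. We reach it by pushing $S_\tau$ across the squares with $2d\tau\le a+b<2d(\tau+1)$, in order of increasing $a+b$. By flatness, each push is one of the moves of section \ref{sec:urban}. It is an urban renewal if $k(a)=k(b)$, in which case we call the square \emph{active}. Otherwise it leaves the weighted tiling unchanged.

For fixed $a$, the index $b$ runs over $2d$ consecutive values. One of these gives an active square if $k(a)\in\{0,d\}$, and two of them do otherwise. Since $a$ has period $2dm$, a time step consists of
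\[
m\,\big[2+2(2d-2)\big]=n(2d-1)
\]
urban renewals.

Let $Y_{a,b}$ be the variable (\ref{Ydef}) of an active square. If its label is $k\ge1$, the square lies in a single block, and
\be\label{Yk}
1+Y_{a,b}=\frac{T_{a-1,b-1}\,T_{a,b}}{T_{a,b-1}\,T_{a-1,b}} .
\ee
Here $T_{a,b}=T(L_k,R_k)$ at the site $(a,b)$. One basis is used for each of the four subspaces involved, and the choice cancels.

To prove (\ref{Yk}), work in the plane $L_{k+1}\cap R_{k-1}^\perp$, which is the same at all four corners. Let $[\,,]$ be an area form on it. We can take $e_k=u_a$ to depend only on $a$, and $e_{k+1}=v_b$ only on $b$. The block $g$ expresses $(u_{a-1},v_b)$ in the basis $(u_a,v_{b-1})$. Cramer's rule gives
\[
1+Y_{a,b}=\frac{g_{11}g_{22}}{\Delta}=\frac{[u_{a-1},v_{b-1}]\,[u_a,v_b]}{[u_a,v_{b-1}]\,[u_{a-1},v_b]} .
\]
Since $u_a\perp R_{k-1}$, the determinant $T_{a,b}$ equals $T(L_{k-1},R_{k-1})$ times a linear function of $u_a$ that vanishes on $v_b$. So $T_{a,b}$ is $[u_a,v_b]$ times a factor that depends only on $b$, and (\ref{Yk}) follows.

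An active square with label $0$ is a patch of the string. By (\ref{split}), its variable is the product of the non-zero entries of $pA^T$ and $Bq^T$ in the frame at the earliest corner:
\be\label{Y0}
Y_{a,b}=\Tr(pA^TBq^T)=(p\cdot q)(A\cdot B).
\ee

\subsection{The Y-system}

For an active square $(a,b)$ with label $k$, let $a^+>a$ and $b^+>b$ be the next integers with the same label. Removing all links with label $k$ cuts the refined lattice into rectangles. The faces between wires $k$ and $k+1$ correspond to the rectangles that the staircase passes through.

Follow the face of the rectangle $[a,a^+-1]\times[b,b^+-1]$. It is created when the staircase crosses the square $(a,b)$, and its variable is then $Y_{a,b}^{-1}$. It is a side neighbor of the mutations at $(a^+,b)$ and $(a,b^+)$. It lies above or below each mutation with label $k\pm1$ inside the rectangle. No other mutation affects it before it is itself mutated at $(a^+,b^+)$, when its variable is $Y_{a^+,b^+}$. Collecting the factors (\ref{mutation}) gives
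\be\label{Ysystem}
Y_{a,b}\,Y_{a^+,b^+}=\frac{\prod_{(a',b')}\,(1+Y_{a',b'})}{\big(1+Y_{a^+,b}^{-1}\big)\big(1+Y_{a,b^+}^{-1}\big)} .
\ee
The product runs over the active squares with $a<a'<a^+$ and $b<b'<b^+$ whose label is $k\pm1$ modulo $d+1$. This completes the proof of statement 2.

The word (\ref{word}) also makes sense for $d=1$, where it gives the $Y^{n,0}$ tiling. The faces above and below a square then coincide, so the single factor in the numerator of (\ref{Ysystem}) is squared. In the variables $1/Y$, the result is the Y-system of \cite{Vegh}. Two wires suffice in that paper because it uses the two-dimensional spinor representation available in AdS$_3$.

\section{An example: strings in AdS$_5$}

For $d=5$ the tiling has six wires and $10n$ faces, and a time step consists of $9n$ urban renewals. Each patch carries one Y-variable. Each collision carries seventeen: four for each of the labels $1,\dots,4$, and one for the label $5$.

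The flags have a simple meaning. As shown in the appendix, transport around the string acts orthogonally on the three-dimensional space $\spn{V,p_-,p_+}^\perp$. Generically it has a unique plane of rotation, spanned by complex null vectors $\nu$ and $\bar\nu$. We can take
\[
F_1=\spn\nu,\quad F_2=\spn{\nu,\bar\nu},\quad F_3=\spn{V,p_-,p_+}^\perp,\quad F_4=\spn{A_-,A_+}^\perp .
\]

The equation (\ref{Ysystem}) with $k=0$ can be checked directly. It relates the four patches around a vertex. The four factors with label $1$ telescope, and the Gram determinant of two hyperplanes is proportional to the inner product of their normals. The numerator is therefore
\be\label{check}
\frac{(p_-\cdot q_-)(p_+\cdot q_+)}{(p_+\cdot q_-)(p_-\cdot q_+)}\cdot
\frac{(A_-\cdot B_-)(A_+\cdot B_+)}{(A_+\cdot B_-)(A_-\cdot B_+)} .
\ee
By (\ref{patch}), $p'\cdot q'=\lambda$ and $A'\cdot B'=\mu$. So the patches to the future and to the past of the vertex have $Y=(p_\pm\cdot q_\pm)(A_\pm\cdot B_\pm)$. For each of the two patches at the sides, (\ref{patch}) gives
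\[
(p_\pm\cdot q_\mp)(A_\pm\cdot B_\mp)=\gamma^2\lambda\mu=\frac1{1+Y^{-1}} .
\]
Inserting these values into (\ref{check}) reproduces (\ref{Ysystem}).

\section{Reconstruction and constraints}

\subsection{Reconstructing the embedding}

Suppose that two regular strings $V$ and $\tilde V$ give the same loop variables on a staircase $S_\tau$. Their Lax matrices along the zigzag then differ by a gauge transformation that does not depend on $w$. All Lax matrices equal the identity at $w=1$, so this transformation is a constant matrix $G$. For each edge there is thus a number $c$ such that
\[
Gp=c\,\tilde p,\quad A^TG^{-1}=c^{-1}\tilde A^T\qquad\text{or}\qquad GB=c\,\tilde B,\quad q^TG^{-1}=c^{-1}\tilde q^T .
\]

At each corner of the zigzag, $\Tr(pA^TBq^T)=\lambda(\lambda/4-1)$ is the same for both strings. This function is injective for $\lambda<0$, so $p\cdot q=\tilde p\cdot\tilde q$. It follows that adjacent edges have the same $c$, and hence all edges do. Consequently the inner product of any $A$ or $q$ on the zigzag with any $p$ or $B$ is the same for both strings.

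Cut the zigzag open and consider formal linear combinations of its $n+1$ vertices. Define the linear functions $\alpha(V_{ij})=(-1)^i$ and $\beta(V_{ij})=(-1)^j$. The combinations $A,q$ span $\ker\alpha$, and the combinations $p,B$ span $\ker\beta$.

Let $\delta$ be the difference between the Gram forms of the two strings. It is symmetric, and we have shown that $\delta(\ker\alpha,\ker\beta)=0$. Therefore $\delta=c_1\alpha^2+c_2\beta^2$ for some constants. Since $p$ and $q$ are null for both strings, $c_1=c_2=0$.

The two zigzags thus have the same Gram matrix. The span of each contains a subspace $\spn{V,p,q}$ with two timelike directions, so it is non-degenerate. By Witt's theorem, the zigzags are related by an element of $O(2,d-1)$. By (\ref{eom}), so are the strings.

\subsection{Closing constraints}

For a closed string $\Omega(1)=1$. By (\ref{kast}), this is equivalent to
\be\label{C1}
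\dim\ker K(1,1)=d+1 .
\ee
Next, on the edge from $V$ to $V'$ we have $pA^T+Ap^T=V'V'^T-VV^T$. Together with $p\cdot p=p\cdot V'=0$, this gives $U_p^TD_{V'}(w)\,U_p=D_V(w)$. Inverting this identity and using $D_V(w)^{-1}=D_V(w^{-1})$ gives the same relation for $\bar U_q$. Hence
\be\label{C2}
\Omega(w)^TD_{V_0}(w)\,\Omega(w)=D_{V_0}(w),
\ee
where $V_0$ is the starting point of the zigzag.

These two conditions play different roles. Suppose that the string closes only up to an isometry, $V_{i+m,j-m}=\Lambda V_{ij}$. Our construction is unchanged, except that $\Omega$ acquires a factor $\Lambda^{-1}$. Then (\ref{C2}) still holds, and (\ref{C1}) holds exactly when $\Lambda=1$.

\subsection{Completeness of the constraints}

Now start from arbitrary non-zero weights on $\Gamma_{n,d}$. Assume (\ref{C1}). Assume also that (\ref{C2}) holds for some non-degenerate symmetric inner product on $\CC^N$ and some vector with $V_0\cdot V_0=-1$. We show that the weights give the Lax matrices of a null zigzag.

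Use the partial products at $w=1$ as a change of basis at each step. All matrices then become the identity, except for $n$ factors of the form $1+(w^{\pm1}-1)uv^T$ with $u\cdot v=0$ and $u,v\neq0$. Let $\Psi_s$ be the product of the first $s$ of these. By (\ref{C1}), $\Psi_n=\Omega$. Define
\[
D_s=(\Psi_s^{-1})^TD_{V_0}(w)\,\Psi_s^{-1}.
\]
These are symmetric Laurent polynomials with $D_s(1)=1$ and $\det D_s=w$. By (\ref{C2}), $D_n=D_0$.

We first show that $D_s^{-1}$ is regular at $w=\infty$. Let $\mathcal O=\CC[[w^{-1}]]$. The claim is that the bilinear form $D_0^{-1}$ takes values in $\mathcal O$ on the module $\Psi_s^T\mathcal O^N$. Only the $m$ factors that contain $w^{+1}$ change this module. Call its successive values $\mathcal L_0,\dots,\mathcal L_m$. Since the factors have rank one, $\mathcal L_i$ and $\mathcal L_{i+1}$ both have complex codimension one in their sum. By (\ref{smith}), $\mathcal L_0$ has a basis $z_1,\dots,z_N$ such that
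\be\label{lattice}
\mathcal L_i=\spn{w^iz_1,\;z_2,\dots,z_{N-1},\;w^{-i}z_N}_{\mathcal O}
\ee
holds for $i=m$.

In fact (\ref{lattice}) holds for every $i$. The quotient $(\mathcal L_0+\dots+\mathcal L_i)/\mathcal L_0$ has dimension at most $i$, while $(\mathcal L_0+\mathcal L_m)/\mathcal L_0$ has dimension $m$. So every $\mathcal L_i$ lies in $\mathcal L_0+\mathcal L_m$. The latter quotient is cyclic, so its submodules form a chain, and $\mathcal L_i\subset\mathcal L_0+\mathcal O\,w^iz_1$. Starting from the other end gives $\mathcal L_i\subset\mathcal L_m+\mathcal O\,w^{-i}z_N$. The intersection of these two modules is the right side of (\ref{lattice}). Equality follows from $\det\Psi_s=1$.

In the basis (\ref{lattice}), the order at infinity of each non-zero matrix element of the form is an affine function of $i$. There are no poles for $i=0$ or $i=m$, so there are none in between. The same argument, applied to $D_0$ on the modules $\Psi_s^{-1}\CC[[w]]^N$, shows that $D_s$ is regular at $w=0$.

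Thus $D_s$ is a polynomial. Its inverse is regular at infinity and has determinant $w^{-1}$, so $D_s$ has a simple pole there with a coefficient of rank one. Therefore $D_s=1+(1-w)V_sV_s^T$ for a vector $V_s$ defined up to sign. The determinant gives $V_s\cdot V_s=-1$.

Finally, consider a factor $1+t\,uv^T$, with $t=w-1$, between consecutive vectors $V$ and $V'$. It satisfies
\[
(1+t\,vu^T)(1-t\,V'V'^T)(1+t\,uv^T)=1-t\,VV^T .
\]
The terms of order $t^3$ and $t^2$ give $u\cdot V'=0$ and $u\cdot u=0$. The term of order $t$ gives
\[
2\,(u\cdot z)(v\cdot z)=\big((V'-V)\cdot z\big)\big((V'+V)\cdot z\big)\qquad\text{for all }z .
\]
By unique factorization, we can choose the sign of $V'$ so that $p=V'-V$ is proportional to $u$. Then $p$ is null and the factor equals $U_p(w)$. For the factors that contain $w^{-1}$, the same argument applies to the inverse transpose and gives $\bar U_q(w)^{-1}$.

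Fixing the signs one after another, we obtain a complex null zigzag with $V_n=\pm V_0$ and the required Lax matrices. This proves statement 3.

\section{Discussion}

We have shown that the description of segmented strings by brane tilings extends beyond AdS$_3$. The tiling has one wire for each ambient dimension. Its shape is dictated by the chain of flags (\ref{chain}) that connects a kink before and after a collision. The Y-variables are built from inner products and Gram determinants, which replace the cross-ratios of celestial variables used in \cite{Vegh}.

Some questions remain. For $d\ge7$ and $d+1\le n<2d-4$, statements 1--3 apply to any regular string, but we have not proved that regular strings exist. The example in the appendix is too degenerate in that range. The constraints of section 6 characterize complex zigzags. We have not expressed reality, time orientation, or the sign in $V_n=\pm V_0$ in terms of the weights.

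The unconstrained tiling defines an integrable system, but we have not studied which Poisson structure survives the constraints. Reductions of cluster integrable systems have been proposed in \cite{BGMS}, and it would be useful to know whether (\ref{C1}) and (\ref{C2}) can be treated in a similar way. This would be a first step toward quantization. It would also be interesting to compare (\ref{Ysystem}) for $d=5$ with the Y-system for Euclidean minimal surfaces in AdS$_5$ \cite{AMSV}.

\appendix
\section{Almost every closed string is regular}

We assume $d\ge3$ and $n\ge\max(d+1,2d-4)$. We reduce the problem to finding one regular string, and then find one close to the flat-space limit. The case of $d=4$ with $m$ even needs a different choice of flags, and we call it \emph{exceptional}.

\subsection{Reduction to one example}

The space $A^\perp/\spn p$ contains the \emph{transverse space} $\spn{p,A}^\perp/\spn p$, which is non-degenerate and has dimension $d-2$. Both rules of section \ref{sec:flags} map transverse spaces isometrically to each other. To see this, use representatives in $\spn{V,p_-,p_+}^\perp$ at a vertex, and in $\spn{V,p,q}^\perp$ on a patch. So $h$ restricts to an orthogonal map $\rho$ of the transverse space.

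Suppose that no eigenvalue of $\rho+\rho^{-1}$ has multiplicity greater than two. Its generalized eigenspaces are then non-degenerate planes on which $\det\rho=1$, together with at most two lines. Each plane contains two complex null lines, and $\rho$ preserves both. This gives $d-2$ independent invariant lines. Every ordering of them defines an $h$-invariant flag with $L_{d-1}=\spn{p,A}^\perp$. In the exceptional case we instead suppose that $h$ has simple spectrum, and we order its three eigenlines. The flags $R$ are chosen in the same way.

Let $\mathcal Z$ be the space of closed complex null zigzags with $\lambda\ne0,2$ at the $m$ past corners. The $m$ future corners are arbitrary points of the complex quadric, subject to neighboring inner products being different from $\pm1$. Each past corner then lies on a smooth affine quadric of dimension $d-2\ge1$. So $\mathcal Z$ is a connected smooth variety. Physical strings are among its real points.

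On a Zariski open subset of $\mathcal Z$, our choices of flags form a finite unbranched covering. Suppose that one point of this covering is regular. On the connected component through that point, each of the countably many conditions (\ref{regular}) and (\ref{nondeg}) (with $\lambda<0$ read as $\lambda\ne0,2$) fails only on a proper analytic subset. The component covers the whole open subset, and the images of these bad sets meet the real points in measure zero. Hence one example is enough.

\subsection{The flat-space limit}

Take a closed string in $\RR^{1,d-1}$ with future-directed null edges $P_1,\dots,P_m$ and $Q_1,\dots,Q_m$, where $\sum P_i=\sum Q_j$. Call its vertices $Z_{ij}$. Write $\RR^{2,d-1}=\RR e\oplus\RR^{1,d-1}$ with $e\cdot e=-1$. The conformal map
\[
Z\mapsto\frac{(1+\epsilon^2Z^2)\,e+2\epsilon Z}{1-\epsilon^2Z^2}
\]
preserves null separation, so it sends the initial zigzag to a closed null zigzag in AdS$_d$. By induction with (\ref{eom}), every vertex of the resulting string is a rational function of $\epsilon$, with $V_{ij}=e+2\epsilon Z_{ij}+O(\epsilon^2)$.

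As $\epsilon\to0$, all midpoints tend to $e$ and the rule (\ref{rule2}) becomes trivial. The space $\Pi=\spn{A_-,\,p_-+p_+}^\perp$ tends to the hyperplane orthogonal to $P_-+P_+$ in $e^\perp=\CC^d$. If the limiting holonomies satisfy the spectral conditions above, our flags are analytic at $\epsilon=0$. In the limit, $L$ depends only on the $P_i$ and $R$ only on the $Q_j$. Each takes finitely many values.

Suppose that none of the finitely many limiting Gram determinants vanishes. Then every determinant in (\ref{regular}) is a non-zero meromorphic function of $\epsilon$ on a fixed neighborhood of zero. The string is therefore regular for all but countably many small $\epsilon$. It remains to choose $P_i$ and $Q_j$.

\subsection{Choice of the kinks}

In coordinates with metric $2\,dx^+dx^-+dx_\perp^2$, take $P_i\propto(1,\xi_i,-\xi_i^2/2)$ with $\xi_i\in\RR^{d-2}$. Transverse vectors are represented by $(0,z,-z\cdot\xi_i)$. Adding a multiple of $P_i$ to make such a vector orthogonal to $P_{i+1}$, and then reducing modulo $P_{i+1}$, gives
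\[
z\mapsto z-2\,\frac{z\cdot(\xi_{i+1}-\xi_i)}{(\xi_{i+1}-\xi_i)^2}\,(\xi_{i+1}-\xi_i).
\]
So $\rho$ is the product of the reflections along the edges of the closed polygon $\xi_1,\dots,\xi_m$.

Let $r=\min(m-1,d-2)$. Our assumption on $n$ gives
\be\label{range}
d-2-r\le1,\qquad 2r\ge d-1 .
\ee
Choose an element of $O(r)$ with simple spectrum and determinant $(-1)^m$. By the Cartan--Dieudonn\'e theorem it is a product of $m$ reflections. Perturb the $m$ reflection vectors so that any $r$ of them are independent. Since $m>r$, they satisfy a linear relation with no zero coefficient. After rescaling, they are the edges of a closed polygon spanning $\RR^r\subset\RR^{d-2}$. We take this polygon for the $\xi_i$.

The map $\rho$ has simple spectrum on $\RR^r$ and is trivial on the complement. By the first inequality in (\ref{range}), the multiplicity condition holds. In the exceptional case $r=2$, and $\rho$ is a rotation with non-real eigenvalues. The function $z\mapsto P\cdot z$ changes sign at every vertex, so the third eigenvalue of $h$ is $(-1)^m=1$. Thus $h$ has simple spectrum.

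We take $Q_j\propto gP_j$ for a Lorentz transformation $g$, and order the invariant lines for $R$ in the same way as for $L$. Write $E=\sum P_i$.

\subsection{The non-exceptional case}

The components of the $P_i$ orthogonal to $E$ span at least $r$ dimensions. By the second inequality in (\ref{range}), there is a rotation $g_0$ fixing $E$ such that the vectors $P_i$ and $g_0P_j$ span $\RR^{1,d-1}$. For every Lorentz transformation $g$ near $g_0$, the condition $\sum P_i=\sum Q_j$ can then be met by slightly rescaling the edges.

For $k\le d-2$, the subspaces in (\ref{chain}) do not depend on these rescalings. The Gram determinants have the form $T(L,gL')$, where $L$ and $L'$ belong to a fixed finite list. They are matrix elements of $\wedge^k\CC^d$ between non-zero vectors. This representation of the Lorentz group is irreducible unless $k=d/2$. For $k\ne d/2$ the determinants therefore do not vanish identically in $g$.

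For $k=d/2$, the representation is the sum of two inequivalent irreducible ones, the eigenspaces of the Hodge star. A decomposable element lies in one of them only if the corresponding subspace satisfies $L=L^\perp$. So it suffices that no subspace of dimension $d/2$ in the list be totally null. This is automatic for $F_{d/2}$, which lies in the non-degenerate $(d-1)$-dimensional space $\Pi$.

For the edge subspaces $L_{d/2}$ we use the freedom of ordering. If $d\ge6$, we begin with the two null lines of one real invariant plane. If $d=4$ and $m$ is odd, $\rho$ is a reflection and both invariant lines are real. In either case $L_{d/2}$ contains a real two-plane on every edge, and a real two-plane in Minkowski space is never totally null.

Hence all determinants with $k\le d-2$ are non-zero for generic $g$ near $g_0$. In particular $P_i\cdot Q_j<0$ for all $i,j$. For $k=d-1$, the subspaces are hyperplanes in $\CC^d$. Their normals are $P_i$ or $P_{i-1}+P_i$ for $L$, and $Q_j$ or $Q_{j-1}+Q_j$ for $R$. The inner products of these normals are negative, so the determinants are non-zero. For $k=d$, both subspaces equal $\CC^d$.

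\subsection{The exceptional case}

Here the flags depend on the lengths of the edges. We therefore keep the lengths fixed and set $Q_j=gP_j$, where $g\in SO(3)$ fixes $E$. The $P_i$ span at least three dimensions, so we can choose their lengths such that $E\notin\spn{P_-,P_+}$ at every vertex.

Order the eigenlines of $h$ with the real one first. Then $F_1=\spn u$ and $F_2=\spn{u,\nu}$, where $u$ is real and spacelike, and $\nu$ is a complex null vector orthogonal to $P_\pm$. Our condition on $E$ gives $\nu\cdot E\ne0$.

The lines in (\ref{chain}) are spanned by $P_\pm$ or $u$. The normals of the hyperplanes are $P_-+P_+$ and null vectors in $\spn{\nu,P_\pm}$. None of these vectors is parallel to $E$. So the determinants with $k=1$ and $k=3$ are non-constant functions of $g$.

For $k=2$, represent a plane by a bivector with electric and magnetic parts $\mathbf e,\mathbf b$ in the rest frame of $E$. The Gram determinant is $\mathbf b\cdot g\mathbf b'-\mathbf e\cdot g\mathbf e'$. Rotations span the space of $3\times3$ matrices, so this vanishes identically only if
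\be\label{eb}
\mathbf e\otimes\mathbf e'=\mathbf b\otimes\mathbf b' .
\ee
For a real plane $\spn{u,P_\pm}$ we have $\mathbf e\ne0$ and $\mathbf e\cdot\mathbf b=0$. This excludes (\ref{eb}) when both planes are of that kind.

For $F_2$, orthogonality to $P_-+P_+$ gives $\mathbf e=\mathbf b\times\mathbf v$, where $\mathbf v\ne0$ is the velocity of $P_-+P_+$. If $\mathbf e$ and $\mathbf b$ were linearly dependent, $F_2$ would be invariant under rotations about $\mathbf v$. In each of the three such invariant planes in $\Pi$, every null vector is orthogonal to $E$. This contradicts $\nu\cdot E\ne0$. So $\mathbf e$ and $\mathbf b$ are independent, which excludes (\ref{eb}) whenever one of the planes is an $F_2$.

For $k=4$, both subspaces equal $\CC^4$. A generic rotation $g$ therefore makes all limiting determinants non-zero. This completes the proof of statement 4.

\end{document}
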